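\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\ad{\operatorname{ad}}
\def\Aut{\operatorname{Aut}}
\def\End{\operatorname{End}}
\def\GL{\operatorname{GL}}
\def\tr{\operatorname{tr}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}

\title[Fine set gradings of classical Lie algebras]{Maximal abelian subgroups and fine set gradings of classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

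\begin{abstract}
We prove that every fine set grading of a complex classical simple Lie algebra other than $\fso(8)$ is a group grading. This confirms a conjecture of Patera, Pelantov\'a and Svobodov\'a for all but six simple Lie algebras. For every complex simple Lie algebra, we show that fine set gradings are compatible with a compact real form, and that there are only finitely many set gradings up to automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the decompositions of a complex simple Lie algebra $\frg$ into nonzero subspaces,
\[\Gamma:\quad\frg=\bigoplus_{s\in S}\frg_s,\]
such that each $[\frg_r,\frg_s]$ is contained in one of the components. These are the gradings that Patera and Zassenhaus set out to classify in \cite{PZ}. They are now called \emph{set gradings}. A set grading is \emph{fine} if no other set grading refines it. It is a \emph{group grading} if $S$ embeds in an abelian group so that $[\frg_r,\frg_s]\subset\frg_{r+s}$.

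The programme of \cite{PZ} was to obtain all fine gradings from maximal abelian groups of semisimple automorphisms. It rested on the assertion that the index set of a grading embeds in a semigroup, which is false \cite{E06}. The later classifications therefore assume a grading group from the start. Fine group gradings correspond to maximal abelian subgroups of $\Aut(\frg_0)$, where $\frg_0$ is a compact real form. For classical $\frg$ they are described in \cite{BK,E10,EK}, and by means of compact matrix groups in \cite{Yu}. In 2006, Patera, Pelantov\'a and Svobodov\'a \cite{PPS} conjectured that nothing is lost in this way: on a simple Lie algebra, fine gradings and fine group gradings should coincide. This would follow if every set grading of $\frg$ were a group grading, as was asked in \cite[Question 1.11]{EK}. However, Elduque \cite{E21} found counterexamples on orthogonal Lie algebras. We show that the conjecture holds nonetheless.

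\begin{theorem}\label{T:main}
Let $\frg$ be a complex classical simple Lie algebra other than $\fso(8)$. Then every fine set grading of $\frg$ is a group grading.
\end{theorem}

Hence every set grading of such a $\frg$ is obtained by merging weight spaces of a maximal abelian subgroup, and every fine group grading is fine as a set grading. The lists in \cite{E10,Yu} are thus the complete answer to the original problem of \cite{PZ} for these algebras. Neither fineness nor simplicity can be dropped, by \cite{E21} and by the example of $\fso(4)$ in \cite{PPS}. We do not settle the conjecture for $\fso(8)$ and the five exceptional algebras, where the trace identity \eqref{E:quartic} is of no use. The following theorem covers them too.

\begin{theorem}\label{T:general}
Let $\frg$ be any complex simple Lie algebra.
\begin{enumerate}
\item For each fine set grading there is a compact real form whose conjugation permutes the components, and whose Hermitian form makes them orthogonal. Each component is a toral subalgebra or a line spanned by a nilpotent element.
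\item Up to automorphism, $\frg$ has only finitely many set gradings.
\end{enumerate}
\end{theorem}

The difficulty is that a set grading comes with no automorphisms, so they must be constructed. We first find a graded Cartan subalgebra. Its roots fall into orbits of finite abelian groups, one group for each orbit. By comparing these groups we show that the Killing form pairs the components, and this leads to Theorem \ref{T:general}. For classical $\frg$, we then show that products of elements of paired components generate a commutative algebra of matrices. With respect to its idempotents, every homogeneous element is a block matrix whose nonzero blocks are invertible. The blocks generate a groupoid with abelian vertex groups, and characters of this groupoid give the automorphisms. This last picture is the one found for group gradings in \cite{BK,E10,Yu}; here it is reached without a group. In Proposition \ref{P:compact} we borrow the use of the moment map from Lauret \cite{L} and Nikolayevsky \cite{N}, and a tangent space argument from Richardson \cite{R}.

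\smallskip

\noindent{\it Notation and conventions.} Throughout, $\frg$ is a complex simple Lie algebra with Killing form $K$ and a set grading $\Gamma$. An element is \emph{homogeneous} if it lies in a component, and a subspace is \emph{graded} if it is spanned by homogeneous elements. Sums, intersections and brackets of graded subspaces are graded. An operator has \emph{degree zero} if it preserves every component. The projections of a direct sum of graded subspaces have degree zero. We write $X\sim Y$ if $X$ and $Y$ span the same line. If $\frg=\frg^0\oplus\frg^1$ with $\frg^0$ a subalgebra and $[\frg^0,\frg^1]\subset\frg^1\neq0$, then
\begin{equation}\label{E:gen}\frg=\frg^1+[\frg^1,\frg^1],\end{equation}
since the right side is an ideal. We use Jacobson's theorem \cite[Chapter II]{J}: a set of nilpotent operators on a finite-dimensional space, closed under commutators, generates a nilpotent associative algebra.

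\section{Graded Cartan subalgebras}

In this section $\Gamma$ need not be fine.

\begin{lemma}\label{L:root}
For two nonzero elements $y,y'$ of a Cartan subalgebra $\frh$, some root is nonzero on both. For two nonzero linear forms on $\frh$, some coroot is killed by neither.
\end{lemma}

\begin{proof}
By \eqref{E:gen}, the root spaces $\frg_\alpha$ with $\alpha(y)\ne0$ generate $\frg$. So they do not all commute with $y'$. The second statement is the first for the dual root system.
\end{proof}

\begin{lemma}\label{L:Fitting}
Let $x$ be homogeneous, and let $\frg=\frg^0\oplus\frg^1$ be the Fitting decomposition of $D=\ad x$, with $D$ nilpotent on $\frg^0$ and invertible on $\frg^1$. Then $\frg^0$ and $\frg^1$ are graded.
\end{lemma}

\begin{proof}
The subspace $\frg^1$ is graded, being the image of a power of $D$. We may assume it is nonzero. As $D$ is bijective on $\frg^1$, it permutes the nonzero spaces $\frg^1\cap\frg_s$. Choose $N>0$ such that $D^N$ preserves each of them and kills $\frg^0$. Let $P$ be the projection onto $\frg^1$. We show that $P$ has degree zero.

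If $\frg^1\cap\frg_s\neq0$, then $D^NP\frg_s=D^N\frg_s\subset\frg^1\cap\frg_s$, so $P\frg_s\subset\frg_s$. It remains to show that
\[S'=\{s:\ \frg^1\cap\frg_s=0,\ P\frg_s\neq0\}\]
is empty. For $r\in S'$ the space $D^N\frg_r$ is a nonzero subspace of $\frg^1$. So the partial map that $D$ induces on $S'$ has no cycles. If $S'\ne\emptyset$, we may thus choose $s\in S'$ with $D\frg_r\not\subset\frg_s$ for all $r\in S'$. Then $PDw=0$ whenever $w$ is homogeneous and $Dw\in\frg_s$.

By \eqref{E:gen} there are homogeneous $u,v\in\frg^1$ with $[u,v]\in\frg_s$ and $P[u,v]\neq0$. The elements $y_k=[D^ku,D^{-k}v]$ are homogeneous, and so is
\[y_k+y_{k+1}=D[D^ku,D^{-k-1}v].\]
By induction, $y_k\in\frg_s$ and $Py_k=(-1)^kPy_0$ for $k\geq0$. Define $\beta:\frg^1\otimes\frg^1\to\frg^1$ by $\beta(u'\otimes v')=P[u',v']$. Put $R=D\otimes D^{-1}$ and $\xi=u\otimes v$. We have shown that $\beta(f(R)\xi)=f(-1)\beta(\xi)$ for every polynomial $f$. Hence $\beta(\xi)=\beta(\xi_0)$, where $\xi_0$ is the part of $\xi$ in the generalized $(-1)$-eigenspace of $R$. On this space $D\otimes1+1\otimes D=(R+1)(1\otimes D)$ is nilpotent. So a power of $D$ kills $\beta(\xi_0)\in\frg^1$. Thus $P[u,v]=0$, a contradiction.
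\end{proof}

\begin{prop}\label{P:Cartan}
For a homogeneous element $x$, the centralizer of its semisimple part is graded and contains a graded Cartan subalgebra of $\frg$.
\end{prop}

\begin{proof}
The centralizer is the space $\frg^0$ of Lemma \ref{L:Fitting}. Let $\frl$ be a minimal graded Levi subalgebra of $\frg$ inside it. If $\frl$ is not abelian, Jacobson's theorem gives a homogeneous $y\in\frl$ with $\ad y$ not nilpotent on $\frl$. The centralizer in $\frl$ of the semisimple part of $y$ is then a smaller graded Levi subalgebra.
\end{proof}

Fix a graded Cartan subalgebra $\frh=\bigoplus_{i\in I}\frh_i$, where the $\frh_i$ are its nonzero intersections with the components. Let $\Phi$ be its root system, and put $I(\alpha)=\{i:\alpha|_{\frh_i}\neq0\}$. Choose $x_i\in\frh_i$ with $\alpha(x_i)\neq0$ whenever $i\in I(\alpha)$. For $k\in\bbZ^{I(\alpha)}$ write $\alpha(x)^k=\prod\alpha(x_i)^{k_i}$, and define $(\ad x)^k$ likewise. For $d\in(\bbC^\times)^{I(\alpha)}$, let $d\alpha$ be the linear form that equals $d_i\alpha$ on $\frh_i$ for $i\in I(\alpha)$ and vanishes on the other $\frh_i$.

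\begin{lemma}\label{L:orbits}
For each root $\alpha$ there is a subgroup $L_\alpha\subset\bbZ^{I(\alpha)}$ of finite index, with annihilator $D_\alpha\subset(\bbC^\times)^{I(\alpha)}$, such that the following hold.
\begin{enumerate}
\item The sets $[\alpha]=D_\alpha\alpha$ partition $\Phi$, and $L_\alpha$ depends only on $[\alpha]$.
\item The space $M_\alpha=\bigoplus_{\beta\in[\alpha]}\frg_\beta$ is graded. For suitable root vectors $e_\beta$, its homogeneous lines are spanned by the vectors
\[u^\alpha_k=\sum_{\beta\in[\alpha]}\beta(x)^ke_\beta,\qquad k\in\bbZ^{I(\alpha)}.\]
Moreover $u^\alpha_k\sim u^\alpha_l$ if and only if $k-l\in L_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\subset I$, let $\frg^J$ be the sum of the root spaces with $I(\alpha)=J$. It is graded by Lemma \ref{L:Fitting}. The operators $\ad x_i$, $i\in J$, permute the nonzero spaces $\frg^J\cap\frg_s$, so $\bbZ^J$ acts on the set of these spaces. Let $M$ be the sum over one orbit, $L$ the stabilizer, and $D$ the annihilator of $L$. Then $M$ is graded by $\bbZ^J/L$, and all of $\frh_i$ shifts the degree as $x_i$ does. In particular $M$ is a sum of root spaces.

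Let $d\in D$ act by $d^k$ in degree $k$. This action sends $\frg_\alpha\subset M$ to $\frg_{d^{-1}\alpha}$. As $D$ acts freely on these roots, $\bigoplus_d\frg_{d\alpha}$ is the regular representation of $D$. So it has one line in each degree. Put $L_\alpha=L$, and write a vector of degree $0$ as $\sum e_\beta$.
\end{proof}

\begin{lemma}\label{L:triangle}
If $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ are roots, then $(L_\alpha+L_\beta)\cap\bbZ^{I(\gamma)}\subset L_\gamma$. Equivalently, each element of $D_\gamma$ extends to an element of $(\bbC^\times)^I$ whose restrictions to $I(\alpha)$ and $I(\beta)$ lie in $D_\alpha$ and $D_\beta$.
\end{lemma}

\begin{proof}
Let $T(k,l)$ be the projection of $[u_k^\alpha,u_l^\beta]$ to $M_\gamma$. Choose $(k^0,l^0)$ with $T(k^0,l^0)\neq0$. We consider only pairs with $k_i+l_i=k_i^0+l_i^0$ for $i\notin I(\gamma)$. The vector
\[G(k,l)=(\ad x)^{-(k+l)|_{I(\gamma)}}\,T(k,l)\]
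is homogeneous. It is a combination of the brackets $[e_{\alpha'},e_{\beta'}]$ with $\alpha'\in[\alpha]$, $\beta'\in[\beta]$ and $\gamma'=\alpha'+\beta'\in[\gamma]$. Each coefficient is a product of factors indexed by $i\in I(\alpha)\cup I(\beta)$.

If $i$ lies in only one of $I(\alpha)$ and $I(\beta)$, the factor is $1$. If $i\notin I(\gamma)$, it is $(-1)^{l_i}\alpha'(x_i)^{k_i^0+l_i^0}$. In the remaining case it is $p^{k_i}(1-p)^{l_i}$, where $p=\alpha'(x_i)/\gamma'(x_i)$. The numbers $|p|$ and $|1-p|$ do not depend on $(\alpha',\beta')$, so $p\in\{p_i,\bar p_i\}$ for a fixed $p_i$. Thus, up to a nonzero scalar, $G(k,l)$ is the value of a fixed multilinear map $F$ at the vectors
\[\big(p_i^{k_i}(1-p_i)^{l_i},\ \bar p_i^{\,k_i}(1-\bar p_i)^{l_i}\big)\in\bbC^2,\]
one for each $i$ with $p_i$ not real. These vectors vary independently. Each takes the three pairwise nonproportional values $(1,1)$, $(p_i,\bar p_i)$ and $(1-p_i,1-\bar p_i)$.

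Write $F$ in a homogeneous basis of $M_\gamma$. The product of two different coordinates is quadratic in each variable and vanishes at all these points, so it is zero. Hence $F$ has only one nonzero coordinate, and all the $G(k,l)$ lie on one line. Now let $m\in L_\alpha$ and $m'\in L_\beta$ with $m+m'\in\bbZ^{I(\gamma)}$. Then $T(k^0+m,l^0+m')\sim T(k^0,l^0)$. So $(\ad x)^{m+m'}$ preserves that line, which means $m+m'\in L_\gamma$.
\end{proof}

\begin{lemma}\label{L:order}
Let $y$ be homogeneous and semisimple. If $\ad y$ has a homogeneous eigenvector with nonzero eigenvalue, then $\ad y$ has degree zero.
\end{lemma}

\begin{proof}
By Proposition \ref{P:Cartan} we may assume $y\in\frh_i$. Let $\Phi_i=\{\alpha:i\in I(\alpha)\}$. Call $\alpha\in\Phi_i$ \emph{good} if $d_i=1$ for all $d\in D_\alpha$. Projecting the eigenvector to the spaces $M_\alpha$, we find a good root. We must show that all roots in $\Phi_i$ are good.

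Join two roots of $\Phi_i$ if their difference is a root. By Lemma \ref{L:triangle}, some connected component $C$ of this graph consists of good roots. Suppose a root $\delta\neq\pm\alpha$ is not orthogonal to $\alpha\in C$. After a change of sign of $\delta$, the difference $\alpha-\delta$ is a root. At least one of $\delta$ and $\alpha-\delta$ is in $\Phi_i$, and any that is lies in $C$. So $\delta$ is in the span of $C$. As $\Phi$ is irreducible, $C$ spans $\frh^*$, and the same argument gives $\Phi_i=C\cup-C$.

Suppose $C\neq-C$. If $\alpha,\gamma\in C$ are joined, then $\gamma-\alpha\notin\Phi_i$, for otherwise both $\pm(\gamma-\alpha)$ would be in $C$. Hence all roots in $-C$ agree on $\frh_i$. A root $\beta\in-C$ is therefore good if $[\beta]\subset-C$. It is also good if $[\beta]$ meets $C$.
\end{proof}

Let $y\mapsto\bar y$ be the conjugation of $\frh$ that fixes the coroots.

\begin{prop}\label{P:h}
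There is an involution $i\mapsto\bar\imath$ of $I$ with $\overline{\frh_i}=\frh_{\bar\imath}$ and $K(\frh_i,\frh_j)=0$ for $j\neq\bar\imath$. Each component of $\Gamma$ contains the semisimple and nilpotent parts of its elements.
\end{prop}

\begin{proof}
Fix $\alpha$, and put $D=D_\alpha\cap D_{-\alpha}$ and $X=D\alpha=[\alpha]\cap-[-\alpha]$. Such sets $X$ partition $\Phi$. We claim that
\[\langle d\beta,(d\gamma)^\vee\rangle=\langle\beta,\gamma^\vee\rangle\qquad(\beta,\gamma\in X,\ d\in D).\]
This is clear if $\beta=\pm\gamma$. Otherwise, for consecutive members $\delta$ and $\delta+\gamma$ of the $\gamma$-string through $\beta$, apply Lemma \ref{L:triangle} to $\gamma=(\delta+\gamma)+(-\delta)$. As $I(\delta)\subset I(\gamma)$, it shows that $d$ maps both members to roots. The same holds for $d^{-1}$. So $d$ preserves the strings, and the claim follows.

Let $U$ be the span of the coroots $\beta^\vee$, $\beta\in X$. It is the projection of $[M_\alpha,M_{-\alpha}]$ to $\frh$, so it is graded. It is spanned by the vectors
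\[H_\chi=\frac1{|D|}\sum_{d\in D}\chi(d)(d\alpha)^\vee,\]
where $\chi$ runs over the characters of $D$. An element $y\in U$ is determined by the function $d\mapsto(d\alpha)(y)$. For $y=H_\chi$ this function is a multiple of $\chi$, by the claim. For $y\in\frh_i$ it is a multiple of $d\mapsto d_i$. Hence the nonzero $H_\chi$ are homogeneous and lie in different $\frh_i$.

We have $\alpha^\vee=\sum H_\chi$ and $\overline{H_\chi}=H_{\bar\chi}$. So the projection of each coroot to $\frh_i$ lies in one of the independent subspaces $\frh_i\cap\overline{\frh_j}$. These projections span $\frh_i$, and by Lemma \ref{L:root} only one of the subspaces can be nonzero. This defines $\bar\imath$. Next,
\[\sum_{\beta\in X}\beta^\vee\otimes\beta^\vee=|D|\sum_\chi H_\chi\otimes H_{\bar\chi}\in\bigoplus_i\frh_i\otimes\frh_{\bar\imath}.\]
The sum of these tensors over all $X$ is a nonzero multiple of the inverse of $K|_\frh$. This proves the first statement.

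For a homogeneous $y$, let $\frl$ be the centralizer of its semisimple part, and take $\frh\subset\frl$. The center of $\frl$ is the orthogonal complement of $\frh\cap[\frl,\frl]$ in $\frh$, so it is graded. The two parts of $y$ are its projections to the center and to $[\frl,\frl]$.
\end{proof}

\section{Fine gradings and compact forms}

From now on $\Gamma$ is fine. A semisimple automorphism or derivation of degree zero is then scalar on each component, since its eigenspaces refine $\Gamma$. Let $Q$ be the group of automorphisms that are scalar on each component, and put
\[\frt=\{y\in\frg:\ \ad y\text{ is scalar on each component}\}.\]
If the homogeneous eigenvectors of an automorphism generate $\frg$, then they span $\frg$, and the automorphism lies in $Q$. To prove that $\Gamma$ is a group grading, it suffices to show that different components have different $Q$-weights.

The algebra $\frt$ normalizes every graded Cartan subalgebra, and so lies in it. It is stable under $y\mapsto\bar y$, because $\ad\bar y$ is a polynomial in $\ad y$. Hence $K|_\frt$ is nondegenerate, and the vector $H_\lambda\in\frt$ dual to a nonzero weight $\lambda$ of $\frt$ satisfies $\lambda(H_\lambda)>0$.

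\begin{prop}\label{P:Killing}
The components of $\frt$-weight zero consist of semisimple elements, and the others are lines spanned by nilpotent elements. There is an involution $s\mapsto\bar s$ of $S$ such that $K(\frg_r,\frg_s)=0$ for $r\ne\bar s$. If $\frt\neq0$, it is a component.
\end{prop}

\begin{proof}
Let $u\in\frg_s$ be nonzero and nilpotent. By the Jacobson--Morozov theorem, $u$ is a sum of terms $[[u,f],u]$ with $f$ homogeneous. We may keep only the terms that are nonzero elements of $\frg_s$. The corresponding elements $[u,f]$ are homogeneous and preserve $\frg_s$, and their sum fixes $u$. By Jacobson's theorem, some homogeneous element preserves $\frg_s$ and is not nilpotent on it. Its semisimple part $y$ is homogeneous by Proposition \ref{P:h}. By Lemma \ref{L:order}, $y$ lies in $\frt$, and it is nonzero on $\frg_s$. So the components of weight zero contain no nonzero nilpotent elements. By Proposition \ref{P:h} they consist of semisimple elements.

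Suppose that a component $\frg_r$ meets $\frt$ nontrivially. Then its generic element is semisimple and maps some component bijectively to itself. By Lemma \ref{L:order}, $\frg_r\subset\frt$.

We now show that each nonzero $u\in\frg_s$ pairs with only one component under $K$. For semisimple $u$, this follows from Proposition \ref{P:h} by projecting to a graded Cartan subalgebra that contains $u$. Otherwise $\frg_s$ has a weight $\lambda\neq0$, and $u$ is nilpotent. Take $y$ as above, and let $v$ be homogeneous with $K(u,v)=1$. Then $K([u,v],y)=\lambda(y)\neq0$. So $[u,v]$ lies in the component of $\bar y$, hence in $\frt$, and therefore $[u,v]=H_\lambda$. Thus $u,H_\lambda,v$ span a copy of $\fsl(2)$, and $\ad u$ is injective on the $(-\lambda)$-weight space. It follows that $v$ is unique.

A vector space is not a finite union of proper subspaces, so all of $\frg_s$ pairs with one component $\frg_{\bar s}$. The uniqueness of $v$ shows that components of nonzero weight are lines. Finally, the $H_\lambda$ are homogeneous and span $\frt$, so $\frt$ is a sum of components. If there were two of them, then by Lemma \ref{L:root} some $H_\lambda$ would pair with both.
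\end{proof}

Call $(p,r,s)$ a \emph{triangle} if $K([\frg_p,\frg_r],\frg_s)\neq0$. This condition is symmetric, and it means that $0\ne[\frg_p,\frg_r]\subset\frg_{\bar s}$. We get a cancellation law:
\begin{equation}\label{E:cancel}\text{any two entries of a triangle determine the third.}\end{equation}

\begin{prop}\label{P:compact}
There is a compact real form of $\frg$, with conjugation $x\mapsto-x^*$, such that $\frg_s^*=\frg_{\bar s}$ for all $s$. Up to automorphism, $\frg$ has finitely many fine set gradings.
\end{prop}

\begin{proof}
Let $\mu$ be the bracket, regarded as a vector in the $\GL(\frg)$-module of alternating bilinear maps $\frg\times\frg\to\frg$. Let $W$ be the sum of the blocks $\frg_p\times\frg_r\to\frg_{\bar s}$ for which $(p,r,s)$ is a triangle, and let $W'$ be the sum of the other blocks. Then $\mu\in W$. By \eqref{E:cancel},
\begin{equation}\label{E:W}F\cdot W\subset W'\quad\text{if all diagonal blocks of $F\in\End\frg$ vanish.}\end{equation}

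Consider $\|\mu\|^2$ as a function on the symmetric space of positive Hermitian forms on $\frg$ of fixed volume. By Kempf and Ness \cite{KN} it is geodesically convex, and its critical points are minima and form at most one orbit of the stabilizer of $\mu$. For any compact real form, the suitably scaled form $K(x,y^*)$ is critical. Indeed, the gradient there is traceless and commutes with an irreducible group. So every critical point has this shape.

By \eqref{E:W}, the gradient is tangent to the closed submanifold of forms that make the components orthogonal. Follow a descending gradient trajectory in this submanifold. By convexity its distance to a fixed minimum does not increase, so it accumulates at a critical point. Thus the components are orthogonal for some form $K(x,y^*)$, which means that $\frg_s^*=\frg_{\bar s}$.

By \eqref{E:W} again, the tangent space to $W\cap\GL(\frg)\mu$ at any point lies in the tangent space to the orbit of $\prod_s\GL(\frg_s)$. So these orbits are open in $W\cap\GL(\frg)\mu$, and finite in number. There are finitely many choices for the dimensions of the components, the involution and the triangles. This proves the second statement.
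\end{proof}

We fix $*$ as in the proposition. If $(p,r,s)$ is a triangle, then so is $(\bar p,\bar r,\bar s)$. We say that a bilinear form has \emph{degree zero} if it vanishes on $\frg_r\times\frg_s$ for $r\neq\bar s$.

\begin{lemma}\label{L:zero}
Let $F$ be an operator of degree zero.
\begin{enumerate}
\item If $\ad y$ has degree zero, then $y\in\frt$.
\item For $x\in\frg_s$ and $x'\in\frg_{\bar s}$, the operator $\ad x\ad x'$ has degree zero, and $[x,x']\in\frt$.
\item For homogeneous $x,y$ and $z=[x,y]^*$, the operator $\ad x\ad y\ad z$ has degree zero.
\item The form $(y,w)\mapsto\tr(F\ad y\ad w)$ has degree zero.
\item $\tr(F\ad w)=0$ for every homogeneous $w\notin\frt$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The adjoint $\ad y^*$ has degree zero too, and $y\pm y^*$ are semisimple.

(2) and (4). Suppose $0\neq[\frg_s,\frg_p]\subset\frg_{p'}$. By conjugation and \eqref{E:cancel}, we have $0\neq[\frg_r,\frg_{p'}]\subset\frg_p$ exactly when $r=\bar s$. So for $y\in\frg_r$ and $w\in\frg_s$, the operator $\ad y\ad w$ has degree zero if $r=\bar s$, and has no diagonal blocks otherwise. Now use (1).

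(3) Let $w\in\frg_p$ with $w'=[z,w]\neq0$. Then $[z^*,w']=[x,[y,w']]-[y,[x,w']]$ is a nonzero element of $\frg_p$. Both terms on the right are homogeneous, so both lie in $\frg_p$.

(5) If $0\neq[w,\frg_p]\subset\frg_p$, then $w$ pairs with $[\frg_p,\frg_{\bar p}]\subset\frt$, so $w\in\frt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Let $x,y$ lie in a component of $\frt$-weight zero. Then $[x,y^*]$ lies in $\frt$ and is orthogonal to $\frt$, so it vanishes. In particular $\ad y$ is normal, and so $[x,y]=0$. Thus the component is toral. The rest follows from Propositions \ref{P:Killing} and \ref{P:compact}, since every set grading is obtained by merging components of a fine one.
\end{proof}

\section{Orthogonal and symplectic Lie algebras}

We first set up all the classical types together. Let $V=\bbC^n$, with a Hermitian form for which $x^*$ is the adjoint of $x\in\frg$. Let $\frg$ be $\fso(n)$ with $n\geq5$ and $n\neq8$, or $\fsp(n)$ with $n\geq2$ even, or $\fsl(n)$ with $n\geq3$. Here $n$ is always the dimension of $V$, so that $\fsp(2)=\fsl(2)$.

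In the first two cases, let $A=\End V$, and let $\dagger$ be the adjoint for the bilinear form. Put $\epsilon=1$ for $\fso(n)$ and $\epsilon=-1$ for $\fsp(n)$. For $\fsl(n)$, let $A=\End V\times(\End V)^{\mathrm{op}}$ with $(a,b)^\dagger=(b,a)$, and embed $\frg$ by $y\mapsto(y,-y)$. In all cases $\frg$ is the derived algebra of $\{a\in A:a^\dagger=-a\}$. Write $Z(A)$ for the center of $A$ and $\tr_A$ for the matrix trace, summed over the factors. Put
\[q(x_1,x_2,x_3,x_4)=\tr_A(x_1x_2x_3x_4)\qquad(x_i\in\frg).\]
Modulo a fixed linear combination of the expressions $K([[x_i,x_j],x_k],x_l)$ and $K(x_i,x_j)K(x_k,x_l)$, where $\{i,j,k,l\}=\{1,2,3,4\}$, one has
\begin{equation}\label{E:quartic}\tr(\ad x_1\ad x_2\ad x_3\ad x_4)\equiv\kappa\,q(x_1,x_2,x_3,x_4).\end{equation}
Here $\kappa=n$ for $\fsl(n)$ and $\kappa=n-8\epsilon$ otherwise, so $\kappa\neq0$. For $\fsl(n)$, this follows by expanding the product on $V\otimes V^*$. In the other cases, expand it on $V\otimes V$ against the projector $\frac12(1-\epsilon\cdot\mathrm{flip})$. The flip contributes eight reorderings of $q$. Exchanging two adjacent factors changes $q$ by a term $\frac12\tr([x_i,x_j][x_k,x_l])$.

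\begin{lemma}\label{L:q}
For $x\in\frg_s$ and $x'\in\frg_{\bar s}$, the form $q(x,x',\cdot,\cdot)$ has degree zero. For homogeneous $x,y,w$ with $w\notin\frt$, one has $q(x,y,[x,y]^*,w)=0$.
\end{lemma}

\begin{proof}
For the first statement, all other terms in \eqref{E:quartic} are forms of degree zero, by Proposition \ref{P:Killing} and Lemma \ref{L:zero}(2),(4).

For the second, let $z=[x,y]^*\neq0$. The left side of \eqref{E:quartic} vanishes by Lemma \ref{L:zero}(3),(5). The components of $x,y,z$ form a triangle. So each double bracket of $x,y,z$ lies in $\frt$, by Lemma \ref{L:zero}(2). Also, if two of $x,y,z$ pair nontrivially, then the third lies in $\frt$. As $K(\frt,w)=0$, the remaining terms vanish.
\end{proof}

We shall construct a subalgebra $A_0\subset A$ with the following properties. All products are taken in $A$.
\begin{enumerate}
\item[(A1)] $A_0$ is commutative, contains $1$, is stable under $\dagger$ and $*$, and $A_0\cap\frg=\frt$.
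\item[(A2)] $\frg_s\frg_{\bar s}\subset A_0$ for all $s$.
\item[(A3)] If $u\in A_0$ and $u^\dagger u=1$, then conjugation by $u$ lies in $Q$.
\item[(A4)] If $a=a^\dagger\in A_0$ and $y\in\frg_s$, then $ay+ya\in\frg_s+Z(A)$.
\end{enumerate}
Properties (A1) and (A2) imply that
\begin{equation}\label{E:cubic}xy[x,y]^*\in A_0+Z(A)\quad\text{for homogeneous }x,y.\end{equation}
Indeed, let $z=[x,y]^*$. Then $xyz+zyx$ is skew, and lies in $\frt+Z(A)$ by Lemma \ref{L:q}. Moreover $xyz-zyx=x[y,z]+[x,z]y+z[x,y]$ lies in $A_0$ by (A2).

\begin{prop}\label{P:BCD}
For $\frg=\fso(n)$ or $\fsp(n)$, there is a subalgebra $A_0$ satisfying {\rm(A1)--(A4)}.
\end{prop}

\begin{proof}
For $a\in A$, define $\iota(a)\in\End\frg$ by $\iota(a)y=ay+ya^\dagger$. Let $A_0$ be the space of all $a$ for which $\iota(a)$ has degree zero. Equivalently, the form $\tr(ayw)$ has degree zero. So $A_0$ contains $1$, is stable under $\dagger$ and $*$, and satisfies (A4). Lemma \ref{L:zero}(1) gives $A_0\cap\frg=\frt$, and Lemma \ref{L:q} gives (A2).

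Let $(y_k)$ and $(y^k)$ be homogeneous bases of $\frg$, dual for the trace form. Then $\sum y_kmy^k=\frac12(\tr m-\epsilon m^\dagger)$ for $m\in A$. Put $\tau(F)=2\sum F(y_k)y^k$. By (A2), $\tau(F)\in A_0$ when $F$ has degree zero. One computes
\begin{align*}
\tau(\iota(a))&=(n-2\epsilon)a+\tr a,\\
\tau(\iota(a)\iota(b))&=(n-3\epsilon)ab-\epsilon ba+(\tr b)a+(\tr a)b+\tr(ab).
\end{align*}
The first formula shows that $\iota$ is injective. As $n-3\epsilon\geq2$, the second, applied to $(a,b)$ and $(b,a)$, shows that $A_0$ is a subalgebra.

For $h\in\frt$, the operator $\ad h$ commutes with every operator of degree zero. So $\iota([h,a])=0$ for $a\in A_0$, and $\frt$ is central in $A_0$. If $a,b\in A_0$ are symmetric, then $[a,b]$ lies in $\frt$ and is orthogonal to $\frt$, so it vanishes. This proves (A1). Elements of $A_0$ are normal, hence semisimple. So (A3) follows from $2uyu^\dagger=\iota(u)^2y-\iota(u^2)y$.
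\end{proof}

\section{Special linear Lie algebras}

Let $\frg=\fsl(n)$ with $n\geq3$. In this section products and traces are taken in $\End V$. For $a,y\in\frg$, let $d_ay$ be the traceless part of $ay+ya$. Put
\[J=\{a\in\frg:\ d_a\text{ has degree zero}\}.\]
This space is stable under $*$. Since $q(x,x',y,w)=\tr((xx'y+yx'x)w)$, Lemmas \ref{L:q} and \ref{L:zero}(2) give
\begin{equation}\label{E:J}xx'+x'x\in\bbC+J,\quad xx'-x'x\in\frt\qquad(x\in\frg_s,\ x'\in\frg_{\bar s}).\end{equation}

\begin{lemma}\label{L:J}
The space $J$ is zero or lies in one component $\frg_s$ with $s=\bar s$. The elements of $J+\frt$ commute, and
\[JJ\subset\bbC+J,\qquad\frt\frt\subset\bbC+J,\qquad J\frt\subset\bbC+\frt.\]
For $a\in J$, the form $\tr(ayaw)$ has degree zero.
\end{lemma}

\begin{proof}
Fix $a\in J$, and consider the following forms in $y,w\in\frg$:
\[B_1=\tr(a^2(yw+wy)),\qquad B_2=\tr(ayaw),\qquad B_3=\tr(ay)\tr(aw).\]
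Let $\Psi$ send the form $\tr(F(y)w)$ to the form $\tr(F\ad y\ad w)$. By Lemma \ref{L:zero}(4), $\Psi$ preserves forms of degree zero. The operator $m\mapsto bmc$ on $\End V$ has trace $\tr b\tr c$, and this gives
\[\Psi B_1=nB_1+2\tr(a^2)\tr(yw),\qquad\Psi B_2=-2B_3,\qquad\Psi B_3=B_1-2B_2.\]
The form $\tr(d_ay\,d_aw)=B_1+2B_2-\frac4nB_3$ has degree zero. Applying $n-\Psi$, and then $\Psi$, we find that
\[2B_1+(n^2-4)B_2\qquad\text{and}\qquad nB_1-(n^2-4)B_3\]
have degree zero. Eliminating $B_2$ and $B_3$, so does $(n^2-12)B_1$. Hence $B_1$, $B_2$ and $B_3$ all have degree zero.

For $B_1$ this says that $a^2\in\bbC+J$. For $B_3$ it says that a nonzero $a$ lies in a component $\frg_s$ with $s=\bar s$. As $J$ is a vector space, $s$ does not depend on $a$. Such a component has $\frt$-weight zero and is toral, so $J+\frt$ is commutative. The inclusion $\frt\frt\subset\bbC+J$ is a case of \eqref{E:J}. For $h\in\frt$ one has $\tr(d_a\ad h\ad w)=2n\tr(ahw)$. So $ah\in\bbC+\frt$ by Lemma \ref{L:zero}(5).
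\end{proof}

We say that $\Gamma$ is \emph{twisted} if $J\not\subset\frt$, and \emph{untwisted} otherwise. It is \emph{special} if $J=0$ and $\dim\frt=1$. Thus a special grading is untwisted.

\begin{prop}\label{P:A}
There is a subalgebra $A_0$ satisfying {\rm(A1)--(A3)}, and also {\rm(A4)} unless $\Gamma$ is special. If $\Gamma$ is untwisted, then $Z(A)\subset A_0$. If $\Gamma$ is twisted, then $A_0$ projects injectively to each factor of $A$ and contains a nonscalar symmetric element.
\end{prop}

\begin{proof}
Suppose $J\subset\frt$. Then $B=\bbC+\frt$ is an algebra, and we take $A_0=B\times B$. Properties (A1) and (A2) follow from \eqref{E:J}, and (A3) from $B^\times=\bbC^\times\exp\frt$. Property (A4) holds if $J=\frt$. Suppose that $B$ has three different minimal idempotents $f_1,f_2,f_3$, of ranks $n_1,n_2,n_3$. Then
\[f_1/n_1^2=(f_1/n_1-f_2/n_2)(f_1/n_1-f_3/n_3)\in\frt\frt\subset\bbC+J.\]
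So $J=\frt$ when $\dim\frt\geq2$. Hence $J\neq\frt$ only if $\Gamma$ is special.

Suppose $J\not\subset\frt$. Then $J$ is orthogonal to $\frt$, so $J\frt\subset\frt$. Thus
\[A_0=\{(a+h,a-h):\ a\in\bbC+J,\ h\in\frt\}\]
is an algebra, and it satisfies (A1), (A2) and (A4). The group in (A3) is generated by $\exp\frt$ and the elements $(a,a)$ with $a\in\bbC+J$ and $a^2=1$. For these, $y\mapsto aya$ has degree zero by Lemma \ref{L:J}.
\end{proof}

\section{Construction of the abelian subgroup}

We now treat all the classical types at once. Let $e_i$, $i\in\Lambda$, be the minimal idempotents of $A_0$. Then $e_i^*=e_i$, and $e_i^\dagger=e_{i'}$ for an involution $i\mapsto i'$ of $\Lambda$. We call the sets $\{i,i'\}$ \emph{orbits}. Put $A_{ji}=e_jAe_i$, and call $i$ and $j$ \emph{linked} if $A_{ji}\neq0$. Any two indices are linked, except for untwisted gradings of $\fsl(n)$. In that case there are two classes of linked indices, exchanged by $i\mapsto i'$.

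The group in (A3) consists of the elements $\sum\lambda_ie_i$ with $\lambda_i\lambda_{i'}=1$. It acts on $A_{ji}$ by $\lambda_j/\lambda_i$. So each component is either \emph{block diagonal}, that is, contained in $\bigoplus A_{ii}$, or \emph{off-diagonal}, that is, contained in $A_{ji}+A_{i'j'}$ for some $i\neq j$. If there are off-diagonal components, they generate $\frg$ by \eqref{E:gen}.

Let $x$ be homogeneous with $X=xe_i\neq0$. Then $X=e_jx\in A_{ji}$ for a unique $j$. By (A2), $X^*X\sim e_i$ and $XX^*\sim e_j$. So $X$ has an inverse $X^{-1}\in A_{ij}$, and $X^{-1}\sim x^*e_j$. If $j\neq i$, we call $X$ an \emph{edge} from $i$ to $j$. Then $X^{-1}$ and $X^\dagger$ are edges too.

\begin{lemma}\label{L:edges}
The following hold.
\begin{enumerate}
\item Off-diagonal components are lines. For $j\neq i,i'$, the space $A_{ji}$ is the direct sum of the lines spanned by the edges from $i$ to $j$.
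\item Let $X$ be an edge from $i$ to $k$, and $Y$ an edge from $k$ to $j$. If $j\neq i,i'$, then $YX$ is an edge.
\item Let $x,y$ be homogeneous. If $\Gamma$ is twisted, assume that $x\in A_{k'k}$ for some $k\neq k'$. Then $xye_i$ and $yxe_i$ are linearly dependent for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\ne i$, the map $x\mapsto xe_i$ from $\frg\cap(A_{ji}+A_{i'j'})$ to $A_{ji}$ is injective. It is bijective if also $j\neq i'$. If $x,y$ lie in one component, then $x^*ye_i\in\bbC e_i$ by (A2). So $xe_i$ and $ye_i$ are linearly dependent.

(2) Write $X=xe_i$ and $Y=ye_k$. Since $i\neq k,j'$, we have $ye_i=0$. Hence $YX=[y,x]e_i$.

(3) Let $z=[x,y]$. We claim that $xyz^*\in A_0$. By \eqref{E:cubic} this is clear unless $\Gamma$ is twisted. In that case $xyz^*=a+c\zeta$ with $a\in A_0$ and $\zeta=(1,-1)$. As $e_kx=0$ and $\zeta e_k\notin\bbC e_k$, we get $c=0$. Now if $ze_i=0$, there is nothing to prove. Otherwise $Z=ze_i=e_jz$ is invertible, and $xyZ^*=xyz^*e_j\in\bbC e_j$. So $xye_i$ and $yxe_i=xye_i-Z$ are multiples of $Z$.
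\end{proof}

\begin{prop}\label{P:one}
If $\Lambda$ is a single orbit, then $\Gamma$ is a group grading.
\end{prop}

\begin{proof}
Here $\Gamma$ is not twisted, by Proposition \ref{P:A}. Every nonzero homogeneous block diagonal element $z$ is invertible on $V$. If there are no off-diagonal components, then $zxz^{-1}\sim x$ in $\End V$ for all homogeneous $x\neq0$, by Lemma \ref{L:edges}(3). Otherwise the same holds for all nonzero homogeneous off-diagonal $x$, since each of them lies in a single block. In both cases conjugation by $z$ lies in $Q$.

Let $x,y$ be nonzero homogeneous elements of the same $Q$-weight, and choose $i$ with $xe_i\neq0$. Then $(xe_i)^{-1}ye_i$ commutes with all the $ze_i$. These generate the matrix algebra $A_{ii}$. So $ye_i$ is a multiple of $xe_i$, and $y\sim x$.
\end{proof}

Suppose now that there are at least two orbits. Then any two linked indices are joined by a path of edges, so all the $e_i$ have the same rank. If $\frg=\fso(n)$ and this rank is one, the weight spaces of the group in (A3) are $\frt$ and lines, and $\Gamma$ is a group grading. We exclude this case. Then $A_{i'i}$ contains nonzero skew elements whenever $i\neq i'$ are linked. So any two different linked indices are joined by an edge.

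Fix an index $o$ and a linked index $b\neq o,o'$. Let $H$ be the group of lines in $A_{oo}$ generated by the elements $X^{-1}Y$, where $X$ and $Y$ are edges from $o$ to $b$. We denote a line and a vector spanning it by the same letter.

\begin{lemma}\label{L:H}
The group $H$ is abelian, and $A_{oo}$ is the direct sum of its lines. If $o$ and $o'$ are linked, there is an invertible $Z\in A_{o'o}$, equal to $e_o$ or to an edge, such that $Z^\dagger=\pm Z$ and $h^\dagger Z\sim Zh$ for all $h\in H$.
\end{lemma}

\begin{proof}
Let $X=xe_o$ and $Y=ye_o$ be edges to $b$. Put $h=X^*Y$ and $z=[x^*,y]$. The element $z$ is homogeneous and block diagonal.

Suppose $o=o'$, and take $Z=e_o$. Then $ze_o=h-h^\dagger$. If this is nonzero, then modulo $Z(A)$ it lies in the component of $z$, by (A4). The components of $x,y^*,z$ form a triangle, so $[x,ze_o]\in\bbC y$. Multiplying by $e_o$ on the right gives $X(h-h^\dagger)\in\bbC Y=\bbC Xh$. In either case $h^\dagger\sim h$.

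Suppose $o\neq o'$. Then $x^*e_o=0$, so $ze_o=h$ and $ze_{o'}=-h^\dagger$. If $o$ and $o'$ are not linked, Lemma \ref{L:edges}(3) shows that any two such elements $h$ commute up to a scalar. If they are linked, let $Z\in\frg$ be an edge from $o$ to $o'$. Lemma \ref{L:edges}(3), applied to $Z$ and $z$, gives $h^\dagger Z\sim Zh$.

Thus, when $o$ and $o'$ are linked, the anti-automorphism $m\mapsto Z^{-1}m^\dagger Z$ of $A_{oo}$ fixes every line $X^{-1}Y$. For $h_1=X^{-1}Y_1$ and $h_2=X^{-1}Y_2$, it fixes the lines $h_1$, $h_2$ and $h_1^{-1}h_2$. So $h_1h_2\sim h_2h_1$. Hence $H$ is abelian, and the anti-automorphism fixes all its lines.

By Lemma \ref{L:edges}(1), $H$ spans $A_{oo}$. For independence, it suffices to show that $\tr_Ah=0$ for every nontrivial $h\in H$. If $h$ is not central in $A_{oo}$, it is conjugate to $\lambda h$ for some $\lambda\neq1$, and we are done. Otherwise $\Gamma$ is twisted, and $h=(c+c'\zeta)e_o$ with $c'\neq0$. As $\zeta^\dagger=-\zeta$, the relation $h^\dagger Z\sim Zh$ forces $c=0$. Finally $\tr_A(\zeta e_{o'})$ equals $\tr_A(\zeta e_o)$ by conjugation with $Z$, and equals $-\tr_A(\zeta e_o)$ by applying $\dagger$.
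\end{proof}

Put $X_o=e_o$, and choose an edge $X_i$ from $o$ to each other index $i$ linked to $o$. Then $A_{ji}$ is the direct sum of the lines $X_jhX_i^{-1}$, $h\in H$. If $o$ and $o'$ are not linked, we add the images of these lines under $\dagger$. We call the resulting lines \emph{basic}. Their direct sum is $A$.

\begin{lemma}\label{L:char}
Every edge spans a basic line. For each character $\psi$ of $H$, there is an automorphism of $(A,\dagger)$ that restricts to an element of $Q$ and acts on $X_jhX_i^{-1}$ by $\psi(h)c_i/c_j$, for suitable constants $c_i\neq0$.
\end{lemma}

\begin{proof}
Let $Y$ be an edge from $i$ to $j$, with $i$ linked to $o$. We show that $X_j^{-1}YX_i\in H$. First let $i=o$. The case $j=b$ is the definition of $H$. If $j\neq b$, take an edge $Y'$ from $j$ to $b$. Then $Y'X_j$ and $Y'Y$ are edges by Lemma \ref{L:edges}(2), so $X_j^{-1}Y\in H$. The case $j=o$ follows by inversion. If $i,j\neq o$, we may assume $j\neq o'$, inverting $Y$ if necessary. Then $YX_i$ is an edge from $o$, and the first case applies.

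So the basic lines are exactly the lines spanned by nonzero products of edges. They form a groupoid stable under $\dagger$. The function $\chi(X_jhX_i^{-1})=\psi(h)$ is multiplicative. We make it $\dagger$-invariant as follows. If $o$ and $o'$ are not linked, we extend it to the other factor by $\chi(Y^\dagger)=\chi(Y)$.

Suppose they are linked. By Lemma \ref{L:H}, $\dagger$ fixes every basic line $(X_i^{-1})^\dagger ZhX_i^{-1}$ of $A_{i'i}$. So the multiplicative function $\chi(Y)/\chi(Y^\dagger)$ is trivial on the basic lines of $A_{i'i}$, and hence on those of $A_{ii}$. On $A_{ji}$ it therefore equals $f_j/f_i$, for constants with $f_i=f_{i'}$. Choose $c_i=c_{i'}$ with $c_i^2=f_i$, and multiply $\chi$ by $c_i/c_j$ on $A_{ji}$. The new function is multiplicative and $\dagger$-invariant.

Multiplying each basic line by this function defines an automorphism of $(A,\dagger)$, and hence of $\frg$. A nonzero homogeneous off-diagonal element has the form $Y-Y^\dagger$ for an edge $Y$, so it is an eigenvector. These elements generate $\frg$, so the automorphism lies in $Q$.
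\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:one}, we may assume that there are at least two orbits. Let $Q_1\subset Q$ be generated by the automorphisms in (A3) and in Lemma \ref{L:char}. Each weight space of $Q_1$ is a sum of components. The off-diagonal weight spaces are lines, since different basic lines of $A_{ji}$ have different weights. The block diagonal weight spaces are the nonzero spaces among
\[\frg(h)=\frg\cap\sum_i\bbC(h_i-h_i^\dagger),\qquad h_i=X_ihX_i^{-1},\quad h\in H.\]
We have $\frg(1)=\frt$. The only other line of $H$ that can be central in $A_{oo}$ is $\zeta e_o$, in the twisted case. Its weight space is $J$, which lies in one component by Lemma \ref{L:J}.

Let $h$ be noncentral, and suppose that $\Gamma$ is not special. Each $h_i-h_i^\dagger$ is traceless on $V$ and so lies in $\frg$. Each orbit contributes at most one dimension to $\frg(h)$. By (A4), every component in $\frg(h)$ is spanned by elements supported on a single orbit. Suppose that $\frg(h)$ contains two components. They contain nonzero elements $z$ and $z'$ supported on different orbits $\{i,i'\}$ and $\{j,j'\}$, and we may take $i$ and $j$ linked. Let $X=xe_i$ be an edge from $i$ to $j$. Then
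\[e_j[z,x]e_i=-Xz\neq0,\qquad e_j[z',x]e_i=z'X\neq0.\]
So $[z,x]$ and $[z',x]$ are nonzero elements of the same off-diagonal weight space, which is a component. This contradicts \eqref{E:cancel}. Hence the weight spaces of $Q_1$ are the components, and $\Gamma$ is a group grading.

It remains to treat a special grading. Here $V$ has two blocks. Using a unitary edge, write $V=\bbC^2\otimes V_o$, so that the off-diagonal components are spanned by $E_{12}\otimes h$ and $E_{21}\otimes h$ for $h\in H$. Let $\eta=E_{11}-E_{22}$. For $h\neq1$, the space $\frg(h)$ is spanned by $\eta\otimes h$ and $1\otimes h$. Since $J=0$, the element $E_{11}\otimes h$ is not homogeneous, by \eqref{E:J}. So $\frg(h)$ is the sum of two orthogonal components. One is spanned by $[E_{12}\otimes h,E_{21}\otimes1]=\eta\otimes h$, and hence the other by $1\otimes h$. Now
\[[E_{12}\otimes h,E_{21}\otimes h']=E_{11}\otimes hh'-E_{22}\otimes h'h\]
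is homogeneous, so $hh'=\pm h'h$. An irreducible abelian subgroup of a projective unitary group with such commutators consists, in a suitable basis, of the tensor products of Pauli matrices \cite[Proposition 2.1]{Yu}. So transposition preserves each line of $H$. The map
\[m\otimes m'\longmapsto(m-\tr m)\otimes{}^tm'\]
is minus an anti-automorphism of $\End V$, and it is scalar on each component. So it lies in $Q$. It has opposite eigenvalues on $\eta\otimes h$ and $1\otimes h$. Thus different components have different $Q$-weights in this case too.
\end{proof}

We end with an application. A basis of $\frg$ is \emph{multiplicative} if the bracket of any two basis vectors is a multiple of a basis vector. Such a basis defines a fine set grading. For the algebras of Theorem \ref{T:main}, it therefore comes from a group grading with one-dimensional components; compare \cite{HLY}.

\begin{cor}
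The Lie algebra $\fsp(n)$ has a multiplicative basis if and only if $n$ is a power of $2$.
\end{cor}

\begin{proof}
Suppose that all components are lines and that there are at least two orbits. Let $m$ be the rank of the $e_i$, so that $|H|=m^2$. Each orbit contributes to $\frg(h)$ for at least $m(m+1)/2$ elements $h$. So some component $\frg(h)$ has dimension at least two, a contradiction.

Hence there is one orbit, and $n=m$ or $2m$. By Lemma \ref{L:edges}(3), the elements $ze_i$, with $z$ homogeneous and block diagonal, commute up to scalars. They generate $A_{ii}$. Their lines are fixed by an anti-automorphism: by $\dagger$ if $i=i'$, and otherwise by $a\mapsto Z^{-1}a^\dagger Z$ for an edge $Z$ from $i$ to $i'$. So the scalars are $\pm1$, and $m$ is a power of $2$.

Conversely, let $n$ be a power of $2$. Choose a skew-symmetric tensor product of Pauli matrices as the symplectic form. The tensor products of Pauli matrices that lie in $\fsp(n)$ form a multiplicative basis.
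\end{proof}

\end{document}
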